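\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\mob}{\mu_{\mathrm{Mob}}}
\newcommand{\ka}{\kappa_{\overline\mu}}
\newcommand{\lift}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Err}{Err}
\title[Sharp error terms for squarefree polynomials]{Sharp error terms for squarefree polynomials with missing digits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
For each odd prime $p$, we show that the proportion of squarefree polynomials among those of degree $n$ over $\FF_p$ with coefficients in $\{0,1\}$ differs from its limit by $(A_p+o(1))n^{3/4}e^{-C_p\sqrt n}$, with explicit constants $C_p$ and $A_p\ne0$. We also prove that the difference is $O(1/n)$ uniformly over all primes $p$, and that this is optimal. Both upper bounds extend to general coefficient measures on $\FF_q$.
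\end{abstract}
\maketitle

\section{Introduction}

A monic polynomial of degree $n\ge2$ over $\FF_q$ is squarefree with probability $1-1/q$, the counterpart of the density $6/\pi^2$ in the integers. The question becomes harder when digits are restricted. Erd\H os, Mauduit and S\'ark\"ozy~\cite{EMS} conjectured that in every base, infinitely many squarefree integers use only the digits $0$ and $1$. Filaseta and Konyagin~\cite{FK} treated the bases up to $5$.

Bazlov~\cite{Baz} recently proved the function field analogue. Let $p$ be the characteristic of $\FF_q$, and write the number of squarefree monic polynomials of degree $n$ with coefficients in $\{0,1\}$ as
\[
2^n\Bigl(\frac34\cdot\frac{p}{p+1}+\Err_p(n)\Bigr).
\]
Her main theorem is that $\Err_p(n)\ll_p p^{-n^{1/4}}$. Note that $\Err_2(n)=0$ for $n\ge2$. We determine the true size of the error, both for fixed $p$ and when $p$ is unrestricted.

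\begin{theorem}\label{thm:main}
\textup{(a)} Let $\theta_3=2^{-2/3}$, and $\theta_p=\cos(\pi/p)$ for $p\ge5$. For each odd prime $p$, as $n\to\infty$,
\[
\Err_p(n)\sim A_p\,n^{3/4}\exp\Bigl(-\sqrt{8n\log p\,\log(1/\theta_p)}\Bigr).
\]
The constant is given by~\eqref{eq:Ap}. It satisfies $A_3<0$, and $A_p>0$ for $p\ge5$.

\textup{(b)} For all large $n$ we have $\sup_p|\Err_p(n)|\asymp1/n$, the supremum being over all primes.
\end{theorem}

In particular, no bound of the form $e^{-cn}$ holds for odd $p$. The second term comes from the squares of the binomials $t^g\pm1$ with $g\asymp\sqrt n$.

As in~\cite{Baz}, we also consider $f=t^n+\sum_{i<n}\varepsilon_it^i$, where the $\varepsilon_i$ are independent with laws $\mu_i$ on $\FF_q$. Put
\[
\psi(a)=e^{2\pi i\tr(a)/p},\qquad \hat\mu_i(a)=\EE\,\psi(a\varepsilon_i),\qquad
\ka=\frac{q}{q+1}\bigl(1-\mu_0(0)\mu_1(0)\bigr).
\]

\begin{theorem}\label{thm:fixed}
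Let $\phi\colon\FF_q\to(0,1]$ be an even function with $\phi(0)=1$ and $c_*:=\max_{a\ne0}\phi(a)<1$. Suppose that $|\hat\mu_i|\le\phi$ for all $i$, and let
\[
\theta=\max_{(y,z)\in\FF_q^2\setminus\{(0,0)\}}\ \prod_{r\in\FF_p}\phi(z+ry)^{1/p}.
\]
Then
\[
\PP(f\text{ is squarefree})=\ka+O_{q,\phi}\Bigl(n^{3/4}\exp\bigl(-\sqrt{8n\log q\,\log(1/\theta)}\bigr)\Bigr).
\]
\end{theorem}

\begin{remark}
Taking $\phi=c_*$ on $\FF_q^\times$ gives $\theta=c_*^{1-1/p}$. The hypothesis is then exactly that of \cite[Theorem 1.2]{Baz}, where the error is $O(q^{-n^{1/4}})$. Theorem~\ref{thm:main}(a) gives measures for which our bound is attained.
\end{remark}

Next we let the field vary, and we drop the condition $c_*<1$. Let $\mu$ be any probability measure on $\FF_q$ other than a point mass. Write the affine $\FF_p$-span of its support as $\mathcal A=a+V$ with $V$ a subspace, and let $f_*=t^n+a\sum_{i<n}t^i$. For a prime $P\ne t$ of $\FF_p[t]$, let $\sigma_P$ be the proportion of $v\in V[t]$ of degree less than $2\deg P$ such that some root of $P$ is a repeated root of $f_*+v$. Put $\mathfrak S=\prod_{P\ne t}(1-\sigma_P)$. This depends only on $\mathcal A$ and $n$, and it equals $r/(r+1)$ when $\mathcal A$ is a subfield $\FF_r$.

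\begin{theorem}\label{thm:uniform}
Let all $\mu_i$ equal $\mu$, and let $\eta>0$ be such that every proper affine subspace of $\mathcal A$ has mass at most $1-\eta$. Then, uniformly in $q$ and $\mu$,
\[
\PP(f\text{ is squarefree})=(1-\mu(0)^2)\,\mathfrak S+O_\eta(1/n).
\]
\end{theorem}

Every such $\mu$ admits some $\eta>0$. For the uniform measure on two or more digits in $\FF_p$ one can take $\eta=1/2$, so the implied constant is absolute. The case $\mathcal A=\{0,\omega\}\subset\FF_4$ recovers the asymptotic formula of \cite[Theorem 6.1]{Baz}. For unequal measures we obtain the same uniformity with a weaker rate, which we do not claim to be optimal.

\begin{theorem}\label{thm:unequal}
Suppose that each $\mu_i$ gives mass at most $1-\eta$ to each proper affine $\FF_p$-subspace of $\FF_q$. Then for $n\ge2$, uniformly in $q$,
\[
\PP(f\text{ is squarefree})=\ka+O_\eta\bigl(n^{-1/2}(\log n)^{10}\bigr).
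\]
\end{theorem}

A formula with varying $q$ is stated without proof in \cite[Section 3.3]{Baz}, in a range that requires $n\gg qp^5$. He, Pham and Xu~\cite{HPX} proved universality for factors of small degree, counted with multiplicity, when $p\le\exp(n^{1/13})$. Blachar, Breuillard and Kozma~\cite{BBK} study square factors modulo $p$ of degree $O(n/\log p)$, and explain why entropy prevents mixing arguments from reaching larger degrees. For double roots in characteristic zero, where $\pm1$ play the same distinguished role as here, see~\cite{PSZ,FS}. Our results do not address the conjecture for integers.

In Section~\ref{sec:setup} we classify the sparsest linear recurrence sequences, which give the largest exponential sums. Sections~\ref{sec:fixed} and~\ref{sec:second} deduce Theorems~\ref{thm:fixed} and~\ref{thm:main}(a). Section~\ref{sec:large} excludes large square factors in every characteristic, by adapting the polynomial method of Ellenberg, Solymosi and Zahl~\cite{ESZ} for tangencies of curves. Section~\ref{sec:vary} treats the remaining factors, with a version of Konyagin's argument~\cite{Kon92} (see also \cite{BV,HPX,BBK}), and proves the uniform results.

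\section{Setup and sparse sequences}\label{sec:setup}

Write $\|G\|=q^{\deg G}$, and let $\cS$ be the set of monic squarefree polynomials coprime to $t$. Polynomials act on sequences $x=(x_i)_{i\in\mathbb Z}$ in $\FF_q$ through $(tx)_i=x_{i+1}$. For $G(0)\ne0$ let $X(G)=\{x:Gx=0\}$. Any $\deg G$ consecutive terms of $x\in X(G)$ can be prescribed, and they determine $x$. The maps $v\mapsto\psi((vx)_0)$ are the additive characters of $\FF_q[t]/(G)$, so for $v=\sum v_it^i$,
\begin{equation}\label{eq:orth}
1_{G\mid v}=\frac1{\|G\|}\sum_{x\in X(G)}\psi\Bigl(\sum_iv_ix_i\Bigr).
\end{equation}
Let $\mathcal X=\bigcup_{D\in\cS}X(D^2)$. For $x\in\mathcal X$, let $R_x$ be the radical of its minimal polynomial, and $d(x)=\deg R_x$. Then $x\in X(D^2)$ if and only if $R_x\mid D$.

\begin{definition}
A nonzero sequence $v$ is \emph{geometric with step $g$} if it is supported on one class modulo $g$, and $v_{i+g}=\zeta v_i$ for some $\zeta\in\FF_q^\times$ and all $i$. A sequence $x$ is \emph{special} if
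\begin{equation}\label{eq:special}
x_{s+gk}=(z+ky)\zeta^k\quad(k\in\mathbb Z),\qquad x_i=0\quad(i\not\equiv s\bmod g),
\end{equation}
for some $g$ prime to $p$, $0\le s<g$, $\zeta\in\FF_q^\times$ and $(y,z)\in\FF_q^2\setminus\{(0,0)\}$.
\end{definition}

A geometric sequence has $g-1$ consecutive zeros, so its minimal polynomial is $t^g-\zeta$. A special $x$ is killed by $(t^g-\zeta)^2$, and either $x$ or $(t^g-\zeta)x$ is geometric. Hence $R_x=t^g-\zeta$, and $x$ determines all the parameters in~\eqref{eq:special}.

The first assertion below is the standard bound used in~\cite{Por,Baz}.

\begin{lemma}\label{lem:gaps}
Let $0\ne v\in X(G)$ and $d=\deg G$. Among any $N$ consecutive terms of $v$, at least $\lfloor N/d\rfloor$ are nonzero. Unless $v$ is geometric with step greater than $3d/4$, at least $4N/(3d)-3$ are nonzero.
\end{lemma}

\begin{proof}
Since $v$ cannot have $d$ consecutive zeros, the gaps in its support are at most $d$. This gives the first assertion.

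Suppose that all triples of consecutive gaps satisfy $g+2g'+g''\le3d$. An interval containing $K$ points of the support is covered by $K+1$ gaps. Summing over the $K+3$ triples that meet these gaps gives $4N\le3d(K+3)$, as required.

Otherwise some triple has $g+2g'+g''>3d$. Let its middle gap run from $s$ to $s+g'$, and put $\zeta=v_{s+g'}/v_s$. The sequence $(t^{g'}-\zeta)v\in X(G)$ vanishes for $s-\min(g,g')<i<s+\min(g',g'')$. Since
\[
\min(g,g')+\min(g',g'')\ge g+2g'+g''-2d>d,
\]
it has $d$ consecutive zeros and is therefore zero. So $v$ is geometric with step $g'$, and $4g'>3d$.
\end{proof}

\begin{lemma}\label{lem:weight}
Let $\nu_p=\min(3p+1,4p-4)/(3p)$. If $0\ne x\in\mathcal X$ is not special, then at least $\nu_pN/d(x)-O(p)$ of any $N$ consecutive terms are nonzero.
\end{lemma}

\begin{proof}
Let $D=R_x$ and $d=\deg D$. For $Y,Z\in X(D)$, applying $D$ to the sequence $(Z_i+iY_i)$ gives $tD'Y$. As $tD'$ is coprime to $D$, the map $(Y,Z)\mapsto(Z_i+iY_i)$ is an injection into $X(D^2)$, and hence a bijection. Write $x$ in this form. For $0\le r<p$ put
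\[
u^r=Z+rY\in X(D),\qquad v^r_j=x_{pj+r}=u^r_{pj+r}.
\]
Since $D^p$ is a polynomial of degree $d$ in $t^p$, each $v^r$ satisfies a recurrence of order $d$. Choose $T$ prime to $p$ with $D\mid t^T-1$. Both $u^r$ and $v^r$ have period $T$, and $j\mapsto pj+r$ is an affine bijection of $\mathbb Z/T\mathbb Z$. Thus $v^r=0$ only if $u^r=0$. If $v^r$ is geometric, then its step divides $T$, and $u^r$ is geometric with the same step.

Suppose first that some $u^{r_0}$ is zero, so that $x_i=(i-r_0)Y_i$ with $Y\ne0$. If $Y$ were geometric, $x$ would be special. So the other $p-1$ sequences $v^r$ are nonzero and not geometric. Lemma~\ref{lem:gaps} gives at least $(p-1)\frac{4N}{3pd}-O(p)$ nonzero terms.

Now suppose that no $u^r$ is zero. Each class modulo $p$ supplies at least $N/(pd)-O(1)$ nonzero terms, which suffices for $p\le3$. For $p\ge5$, Lemma~\ref{lem:gaps} supplies the further $N/(3pd)-O(1)$ that we need, unless every $u^r$ is geometric with step greater than $3d/4$. In that case their minimal polynomials are binomials dividing $D$. Distinct binomials of degrees $g\ge g'>3d/4$ have a gcd of degree at most $g-g'$, and so an lcm of degree at least $2g'>d$. Hence all the $u^r$ have the same step and ratio. The identity $u^2=2u^1-u^0$ then forces $u^0$ and $u^1$ to have the same support. This makes $x$ special, a contradiction.
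\end{proof}

Let $\wt(x)$ count the nonzero $x_i$ with $2\le i<n$. We need a large sieve bound with high moments, in the spirit of~\cite{Kon01,BKK}.

\begin{lemma}\label{lem:sieve}
Given $q$, $0<c<1$ and $\epsilon>0$, there is $\delta>0$ such that $\sum_{d(x)=d}c^{\wt(x)}\le q^{\epsilon d}$ for $1\le d\le\delta n$.
\end{lemma}

\begin{proof}
Take $K=\lfloor(n-2)/(4d)\rfloor$ disjoint blocks of length $4d$ in $[2,n)$, and let $\wt_j$ count nonzero terms in the $j$th. By the AM--GM inequality, $c^{\wt(x)}\le K^{-1}\sum_jc^{K\wt_j(x)}$. Two sequences $x,x'$ in the sum that agree on a block are equal, since $R_x^2R_{x'}^2$ kills their difference. So the sum is at most $(1+(q-1)c^K)^{4d}$, and $K$ is large when $\delta$ is small.
\end{proof}

\section{General measures over a fixed field}\label{sec:fixed}

Assume the hypotheses of Theorem~\ref{thm:fixed}. Constants may depend on $q$ and $\phi$. Put
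\begin{gather*}
\lambda=\log(1/\theta),\qquad C=\sqrt{8\lambda\log q},\qquad c_0=\prod_{P\ne t}(1-\|P\|^{-2})=\frac q{q+1},\\
h(R)=\prod_{P\mid R}\frac1{1-\|P\|^2},\qquad S(x)=\EE\bigl[1_{t^2\nmid f}\,\psi((fx)_0)\bigr].
\end{gather*}
By independence, $|S(x)|\le\prod_{2\le i<n}\phi(x_i)\le c_*^{\wt(x)}$.

\subsection{Reducing to special sequences}
Large divisors are handled by Poonen's device~\cite{Poo} of fixing the derivative, as in~\cite{Baz}.

\begin{lemma}\label{lem:tail}
For $0<\delta<1/p$ there is $c>0$ such that
\[
\sum_{D\in\cS,\ \deg D>\delta n}\PP(D^2\mid f)\ll_\delta e^{-cn}.
\]
\end{lemma}

\begin{proof}
Every atom of $\mu_i$ is at most $\varrho=(1+(q-1)c_*)/q<1$. A nonzero polynomial of degree at most $n$ has $e^{o(n)}$ monic divisors. So the event $f'=0$ contributes at most $e^{o(n)}\varrho^{(n-1)/2}$.

Now condition on $f'\ne0$ by fixing the $\varepsilon_i$ with $p\nmid i$. Only the $e^{o(n)}$ divisors $D$ of $f'$ can occur. Let $L=\lfloor\delta n\rfloor$. Given all other coefficients, at most one choice of $\varepsilon_0,\varepsilon_p,\dots,\varepsilon_{pL}$ gives $D\mid f$. Indeed, two choices differ by $w^p$ with $\deg w\le L$, and $D\mid w^p$ forces $D\mid w$, so $w=0$. The contribution is at most $e^{o(n)}\varrho^{L+1}$.
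\end{proof}

\begin{proposition}\label{prop:explicit}
There is $C'>C$ such that
\[
\PP(f\text{ is squarefree})=\ka+c_0\sum_{x\text{ special}}h(R_x)S(x)+O(e^{-C'\sqrt n}).
\]
\end{proposition}

\begin{proof}
The probability equals $\sum_{D\in\cS}\mob(D)\PP(t^2\nmid f,\ D^2\mid f)$. Let $L=\lfloor\delta n\rfloor$, with $\delta$ small. By Lemma~\ref{lem:tail} and~\eqref{eq:orth}, this is $\sum_{d(x)\le L}h_L(R_x)S(x)+O(e^{-cn})$, where
\[
h_L(R)=\sum_{\substack{D\in\cS,\ R\mid D\\ \deg D\le L}}\frac{\mob(D)}{\|D\|^2}=c_0h(R)+O(q^{-L-\deg R}).
\]
Both $h_L(R)$ and $h(R)$ are $O(\|R\|^{-2})$. The term $x=0$ gives $\ka+O(q^{-L})$. There are $O(g)$ special sequences with $d(x)=g$, so the special terms give the stated sum up to $O(q^{-L})$.

We have $\theta\ge c_*$ always, and $\theta=c_*^{1-1/p}$ for $p\le3$ because $\phi$ is even. Also $\nu_p>1$ for $p\ge5$, and $\nu_p>1-1/p$ for $p\le3$. Hence $\lambda':=\nu_p\log(1/c_*)>\lambda$. Apply Lemma~\ref{lem:weight} to $c_*^{(1-\epsilon)\wt(x)}$ and Lemma~\ref{lem:sieve} to $c_*^{\epsilon\wt(x)}$. If $\delta$ is small in terms of $\epsilon$, the remaining sequences contribute
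\[
\ll\sum_{1\le d\le L}q^{-(2-\epsilon)d}e^{-(1-\epsilon)\lambda'n/d}\le n\exp\Bigl(-2\sqrt{(2-\epsilon)(1-\epsilon)\lambda'n\log q}\Bigr).
\]
It remains to choose $\epsilon$ with $(2-\epsilon)(1-\epsilon)\lambda'>2\lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fixed}}
In~\eqref{eq:special}, the factors $z+ky$ and $\zeta^k$ have the coprime periods $p$ and $q-1$. So the product of $\phi(x_{s+gk})$ over $p(q-1)$ consecutive $k$ is at most $\theta^{p(q-1)}$, and $S(x)\ll\theta^{n/g}$. Define
\[
g_0=\sqrt{\frac{\lambda n}{2\log q}},\qquad\omega(g)=g\,q^{-2(g-g_0)^2/g}.
\]
Then $g\,q^{-2g}\theta^{n/g}=e^{-C\sqrt n}\omega(g)$, and comparison with a Gaussian integral gives
\begin{equation}\label{eq:gauss}
\sum_{g\ge1}\omega(g)\sim\sqrt{\frac{\pi}{2\log q}}\;g_0^{3/2},\qquad\sum_{g\ge1}\frac{\omega(g)}g\ll n^{1/4}.
\end{equation}
Hence the sum in Proposition~\ref{prop:explicit} is $O(n^{3/4}e^{-C\sqrt n})$.\qed

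\section{Squarefrees with coefficients $0$ and $1$}\label{sec:second}

We prove Theorem~\ref{thm:main}(a). Squarefreeness is unchanged by extension of finite fields, so let $q=p$ be odd. We take $\phi(a)=|\hat\mu(a)|=|\cos(\pi a/p)|$, for which $\prod_{a\in\FF_p}\phi(a)=2^{1-p}$.

\subsection{Evaluating the special terms}
The geometric mean over $k$ of $\phi((z+ky)\zeta^k)$ is $2^{-(p-1)/p}$ when $y\ne0$. When $y=0$ it is at most $\cos(\pi/p)$, with equality exactly when $z,\zeta\in\{\pm1\}$. Thus $\theta=\theta_p$. Call $(\zeta,y,z)$ \emph{extremal} if the mean equals $\theta$. This means that $\zeta=\pm1$ and
\[
y\ne0\quad\text{if }p=3,\qquad\qquad y=0,\ z=\pm1\quad\text{if }p\ge5.
\]
The preceding calculation, with a smaller $\theta$, shows that the other triples contribute $O(e^{-C\sqrt n})$.

For $\zeta=\pm1$ and integers $K\ge0$ let
\[
B_\zeta(K)=\sum_{y,z:\ (\zeta,y,z)\text{ extremal}}\ \prod_{0\le k<K}\hat\mu\bigl((z+ky)\zeta^k\bigr).
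\]
Extend $B_\zeta$ to $[0,\infty)$ by linear interpolation, and put $F_\zeta(u)=\theta^{-u}B_\zeta(u)$. In each extremal case any $2p$ consecutive factors have product $\theta^{2p}$, so $F_\zeta$ is continuous with period $2p$. It is real, by the symmetry $(y,z)\mapsto(-y,-z)$. Let $\overline F_\zeta$ be its mean.

Unless $s\equiv0,1$ or $n\pmod g$, the value $S(x)$ is $3/4$ times the product above with $K=\lceil(n-s)/g\rceil$. Moreover $\sum_{0\le s<g}B_\zeta(\lceil(n-s)/g\rceil)=gB_\zeta(n/g)$. The three excluded values of $s$ are covered by the second bound in~\eqref{eq:gauss}. Therefore
\begin{equation}\label{eq:second}
e^{C\sqrt n}\Err_p(n)=\frac{3c_0}4\sum_{\zeta=\pm1}\sum_{g\ge1}\omega(g)H_\zeta(g)F_\zeta(n/g)+O(n^{1/4}),
\end{equation}
where
\[
H_\zeta(g)=\mob(t^g-\zeta)\,\Pi_\zeta(g),\qquad\Pi_\zeta(g)=\prod_{P\mid t^g-\zeta}(1-\|P\|^{-2})^{-1}.
\]
Note that $H_\zeta(g)=0$ when $p\mid g$.

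Whether $P\mid t^g-\zeta$ depends only on $g$ modulo $\|P\|-1$. So $\Pi_\zeta$ is a uniform limit of periodic functions with periods prime to $p$. Let $\chi$ be the quadratic character of $\FF_p$. Pellet's formula $\mob(G)=(-1)^{\deg G}\chi(\operatorname{disc}G)$ gives
\begin{equation}\label{eq:pellet}
\mob(t^g-\zeta)=(-1)^g\chi\bigl((-1)^{g(g-1)/2}g^g(-\zeta)^{g-1}\bigr).
\end{equation}
Hence $H_\zeta$ is also a uniform limit of periodic functions, and has a mean $\overline H_\zeta$.

The number $\gamma=n/g_0^2=2\log p/\lambda$ is irrational. This is clear for $p=3$, and for $p\ge5$ it holds because $2\cos(\pi/p)$ is an algebraic unit. Equidistribution of an irrational rotation along each arithmetic progression gives
\[
\frac1J\sum_{0\le j<J}H_\zeta(g+j)F_\zeta(u-\gamma j)\longrightarrow\overline H_\zeta\overline F_\zeta\qquad(J\to\infty),
\]
uniformly in $g$ and $u$, with $F_\zeta$ extended periodically. The weight $\omega$ is negligible outside $|g-g_0|\le n^{1/3}$. In that range, for fixed $j$, we have $\omega(g+j)\sim\omega(g)$ and $n/(g+j)=n/g-\gamma j+o(1)$. Average~\eqref{eq:second} over the shifts $g\mapsto g+j$ with $0\le j<J$, let $n\to\infty$, and then let $J\to\infty$. By~\eqref{eq:gauss}, $n^{-3/4}e^{C\sqrt n}\Err_p(n)$ tends to
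\begin{equation}\label{eq:Ap}
A_p=\frac{3p}{4(p+1)}\sqrt{\frac\pi{2\log p}}\Bigl(\frac{\log(1/\theta_p)}{2\log p}\Bigr)^{3/4}\bigl(\overline H_1\overline F_1+\overline H_{-1}\overline F_{-1}\bigr).
\end{equation}

\subsection{The sign of the constant}
Let $M_{\zeta,a}$ be the mean of $\Pi_\zeta(g)$ over $g\equiv a\pmod4$. For odd $g$, the right side of~\eqref{eq:pellet} is $\chi(g)$ times a function of $g$ modulo $4$. So odd $g$ contribute nothing to $\overline H_\zeta$, and
\begin{equation}\label{eq:Hbar}
\overline H_\zeta=\frac{p-1}{4p}\,\chi(-\zeta)\bigl(M_{\zeta,0}+\chi(-1)M_{\zeta,2}\bigr).
\end{equation}

We claim that $\overline H_{-1}>0$. This is clear when $p\equiv1\pmod4$, so let $p\equiv3\pmod4$. For odd $u$, a root $\alpha$ of $t^{2u}+1$ has order $4$ times an odd number. The field $\FF_p(\alpha)$ contains $\FF_{p^2}$, and hence the eighth roots of unity, so $\alpha$ is a square in it. Thus for each $P\mid t^{2u}+1$, the polynomial $P(t^2)$ is a product of two distinct primes of degree $\deg P$. This gives $\Pi_{-1}(4u)=\Pi_{-1}(2u)^2$. Using $\Pi_{-1}(g)\ge1$ for $8\mid g$, we find that $M_{-1,0}-M_{-1,2}$ is at least half the mean of $(\Pi_{-1}(2u)-1)^2$ over odd $u$. This is positive, since $t^2+1\mid t^{2u}+1$.

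Let $p\ge5$. Then $B_1(K)=2\theta^K\cos(\pi K/p)$, so $F_1(u+p)=-F_1(u)$ and $\overline F_1=0$. Also $B_{-1}(K)$ is $2\theta^K$ for even $K$ and $2\theta^{K+1}$ for odd $K$, so $\overline F_{-1}>0$. Hence $A_p>0$.

Let $p=3$. For $K=0,1,2$ we have $B_1(K)=6,3,\frac32$, while the absolute values of the terms of $B_{-1}(K)$ sum to $6,4,\frac52$. Both quantities are divided by $4$ when $K$ increases by $3$. So $\overline F_1>0$ and $|\overline F_{-1}|\le\frac53\overline F_1$.

For even $g$, consider the part of $\Pi_1(g)$ coming from roots of order not divisible by $4$. It has the same mean $M_{1,2}$ on both even classes modulo $4$. When $4\mid g$, the prime $t^2+1$ supplies a further factor $81/80$. So $M_{1,0}-M_{1,2}\ge1/80$, and $\overline H_1\le-1/480$ by~\eqref{eq:Hbar}.

Finally, $M_{-1,2}\ge81/80$. For $4\mid g$, the prime factors of $t^g+1$ of degree at most $3$ are two quadratics if $g\equiv4\pmod8$, and there are none if $8\mid g$. Primes of higher degree contribute a factor of at most $\exp\bigl(\sum_{d\ge4}3^d/(4(9^d-1))\bigr)<1.005$. Thus
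\[
M_{-1,0}-M_{-1,2}\le1.005\cdot\frac{1+(81/80)^2}2-\frac{81}{80}<0.006,
\]
and $0<\overline H_{-1}<1/1000$. Since $\frac53\cdot\frac1{1000}<\frac1{480}$, we get $A_3<0$.\qed

\section{Large square factors in any characteristic}\label{sec:large}

From now on $q$ is arbitrary, all constants depend only on $\eta$, and $n$ is large in terms of $\eta$. In this section we assume only that all atoms of the $\mu_i$ are at most $1-\eta$.

Let $f_1=\sum_{i<n/2}\varepsilon_it^i$ and $f_2=f-f_1$. For $\alpha\in\overline{\FF}_q$, let $\rho(\alpha)$ be the largest atom of the random pair $(f_2(\alpha),f_2'(\alpha))$. This bounds the probability that $\alpha$ is a repeated root of $f$. Call $\alpha$ \emph{heavy} if $\rho(\alpha)>n^{-8}$.

Fixing the derivative is useless when $p>n$, since only $\varepsilon_0$ then remains random. We use instead the fact that $f_1$ rarely solves a given differential equation. The proof begins with a decoupling step familiar from Littlewood--Offord theory, as in~\cite{CTV}.

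\begin{lemma}\label{lem:curve}
Let $\Omega$ be an algebraic closure of $\FF_q(t)$. If $0\ne Z\in\Omega[X,Y]$ has degree at most $n^4$, then $\PP(Z(f_1,tf_1')=0)\ll e^{-cn}$ for some $c=c(\eta)>0$.
\end{lemma}

\begin{proof}
At the cost of a factor $n^4$, we may assume that $Z$ defines an irreducible curve $\Gamma\subset\Omega^2$. Let $H=\{h:\Gamma+h=\Gamma\}$, and write $Jv=(v,tv')$. Split $f_1=v+w$, where $v$ consists of the terms with $i<n/4$, and let $w^*$ be an independent copy of $w$. By Cauchy--Schwarz and B\'ezout's theorem,
\begin{align*}
\PP(Jf_1\in\Gamma)^2&\le\PP\bigl(Jv\in(\Gamma-Jw)\cap(\Gamma-Jw^*)\bigr)\\
&\le n^8(1-\eta)^{n/4}+\PP\bigl(J(w-w^*)\in H\bigr).
\end{align*}
The group $H$ lies in $\Gamma-\gamma$ for every $\gamma\in\Gamma$. If two of these translates differ, then $|H|\le n^8$ and we are done.

Otherwise $H$ is a translate of $\Gamma$, with an irreducible equation $U=0$. For $h\in H$, the polynomial $U(\cdot+h)$ is a scalar multiple of $U$ with the same top-degree part, so it equals $U$. For fixed $\xi\in\Omega^2$, the polynomial $U(\xi+\cdot)-U(\xi)-U(\cdot)$ therefore vanishes on $H$. Its degree is less than $\deg U$, so it is zero. Thus $U$ is additive:
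\[
U=\sum_{0\le j\le\ell}\bigl(a_jX^{p^j}+b_jY^{p^j}\bigr),\qquad\ell\ll\log n.
\]
Extend the absolute value $\|\cdot\|$ to $\Omega$, and put $c_j=\max(\|a_j\|,\|b_j\|)$. Call an integer $i$ \emph{good} if $c_jq^{ip^j}$ is maximised by a unique $j$, and $\|a_j+ib_j\|=c_j$ for that $j$. If a polynomial $u$ has leading term $et^i$, then the $j$th summand of $U(Ju)$ is $(et^i)^{p^j}(a_j+ib_j+r_j)$ with $\|r_j\|\le c_j/q$. So $U(Ju)\ne0$ whenever $\deg u$ is good.

After at most $\ell$ points are removed, the real line splits into at most $\ell+1$ intervals, on each of which one $j$ is the unique maximiser. For this $j$, the ultrametric inequality shows that $\|a_j+ib_j\|<c_j$ cannot hold for two consecutive $i$. So $[n/4,n/2)$ contains at least $n/8-O(\log n)$ good integers. Given $w^*$ and the other coefficients of $w$, at most one choice of the coefficients at good indices gives $J(w-w^*)\in H$, since two choices differ by a polynomial of good degree. The probability is at most $(1-\eta)^{n/8-O(\log n)}$.
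\end{proof}

\begin{proposition}\label{prop:light}
With probability $1-O(n^{-2})$, every repeated root of $f$ is heavy.
\end{proposition}

\begin{proof}
Let $N=n^6$ and $k=2n^3$. Take independent copies $g_1,\dots,g_N$ of $f_2$, independent of $f_1$. We seek $0\ne Z\in\FF_q[t,X,Y]$, of degree less than $kn$ in $t$ and less than $k$ in each of $X$ and $Y$, with
\[
Z(t,-g_j,-tg_j')=0\qquad(1\le j\le N).
\]
There are $k^3n$ unknowns and at most $3knN<k^3n$ linear equations, so such a $Z$ exists. Choose it as a function of the $g_j$ alone.

Every repeated root of every $f_1+g_j$ is a root of $Z(t,f_1,tf_1')$. By Lemma~\ref{lem:curve}, this polynomial is nonzero with probability $1-O(e^{-cn})$. It then has at most $3kn=6n^4$ roots.

Fix an enumeration of $\overline{\FF}_q$. Let $\alpha_j$ be the first repeated root of $f_1+g_j$ that is not heavy, if there is one. For $i\ne j$, conditioning on $f_1$ and $g_i$ shows that $\alpha_i$ and $\alpha_j$ exist and coincide with probability at most $n^{-8}$. The number of $j$ for which $\alpha_j$ exists is at most the number of distinct values plus the number of coinciding pairs. Taking expectations,
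\[
N\,\PP(\alpha_1\text{ exists})\le6n^4+O(Ne^{-cn})+N^2n^{-8}\ll n^4.\qedhere
\]
\end{proof}

\section{Letting the field vary}\label{sec:vary}

Put
\[
m=\lfloor(\log n)^2\rfloor,\qquad I=\{i\in\mathbb Z:n/2\le i<n\},\qquad\Phi(x)=\prod_{i\in I}|\hat\mu_i(x_i)|.
\]
If $\alpha\ne0$ has minimal polynomial $D$ over $\FF_q$, then~\eqref{eq:orth} gives
\begin{equation}\label{eq:rho}
\rho(\alpha)\le\|D\|^{-2}\sum_{x\in X(D^2)}\Phi(x).
\end{equation}
Let $\lift a$ be the representative of $a\in\FF_p$ in $(-p/2,p/2]$. If $b$ is the difference of two independent samples from $\mu_i$, then $|\hat\mu_i(a)|^2=\EE\cos(2\pi\tr(ab)/p)$. Since $1-\cos2\pi s\ge8s^2$ for $|s|\le1/2$,
\begin{equation}\label{eq:cos}
|\hat\mu_i(a)|\le\exp\bigl(-4\,\EE\lift{\tr(ab)}^2/p^2\bigr).
\end{equation}

\subsection{Estimating the exponential sums}
Assume the hypotheses of Theorem~\ref{thm:uniform}. Then $b\in V$, and $b$ avoids any given proper subspace of $V$ with probability at least $\eta$.

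Let $X_p$ and $\cS_p$ be the analogues of $X$ and $\cS$ over $\FF_p$. For $D\in\cS$, let $\tilde D\in\cS_p$ be its monic multiple of least degree in $\FF_p[t]$. Put $x^v=(\tr(vx_i))_i$, and call $x$ \emph{trivial} if $x^v=0$ for all $v\in V$. For $D\in\cS$ and $E\in\cS_p$ define
\begin{gather*}
\Delta(D)=\|D\|^{-2}\sum_{x\in X(D^2)\text{ nontrivial}}\Phi(x),\\
W(u)=\sum_{i\in I}\frac{\lift{u_i}^2}{p^2},\qquad\tau(E)=p^{-2\deg E}\sum_{u\in X_p(E^2)}e^{-\eta^2W(u)}.
\end{gather*}
By~\eqref{eq:cos},
\begin{equation}\label{eq:Phi}
\Phi(x)\le\exp\bigl(-4\,\EE W(x^b)\bigr).
\end{equation}

\begin{lemma}\label{lem:reduce}
The mean of $\Phi$ on $X(D^2)$ is at most $\tau(\tilde D)$, and the proportion of trivial sequences in $X(D^2)$ is at most $p^{-2\deg\tilde D}$. For $D=t-\alpha$ with $\alpha\in\FF_p^\times$, we have $\Delta(D)\le\max(\tau(D)-p^{-2},\tau(D)^2)$.
\end{lemma}

\begin{proof}
For $v\ne0$, the homomorphism $x\mapsto x^v$ maps $X(D^2)$ onto $X_p(\tilde D^2)$. Indeed, it is dual to the injection $w\mapsto vw$ from $\FF_p[t]/(\tilde D^2)$ to $\FF_q[t]/(D^2)$. This bounds the proportion of trivial sequences. By~\eqref{eq:Phi} and Jensen's inequality, $\Phi(x)\le\EE[e^{-\eta^2W(x^b)}\mid b\ne0]$, which bounds the mean of $\Phi$.

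Let $D=t-\alpha$. If $\dim V=1$, removing the trivial $x$ removes the term $u=0$ from $\tau(D)$. If $\dim V\ge2$, two independent copies $b,b'$ are linearly independent with probability at least $\eta^2$. On that event $x\mapsto(x^b,x^{b'})$ maps onto $X_p(D^2)^2$, since $x_0,x_1$ are arbitrary. Jensen's inequality conditioned on that event gives $\Delta(D)\le\tau(D)^2$.
\end{proof}

Say that $\alpha\in\overline{\FF}_p^\times$ has \emph{small order} if its order is at most $m^{13}$. There are at most $m^{26}$ such elements.

\begin{lemma}\label{lem:kon}
\textup{(a)} Every heavy $\alpha\ne0$ has degree at most $m$ over $\FF_p$. If $\log p>m^4$, it has small order.

\textup{(b)} Let $\log p\le m^4$, $\deg E\le m^2$ and $u\in X_p(E^2)$. If $W(u)\le\sqrt n$, then all roots of the minimal polynomial of $u$ have small order.
\end{lemma}

\begin{proof}
Let $\mathcal Q_M$ be the set of integer polynomials of degree at most $M$ with coefficients in $\{0,\pm1\}$ and nonzero constant term. Their complex roots have modulus less than $2$. Let $Q_1,Q_2\in\mathcal Q_M$. A common complex root of $Q_1(t)$ and $Q_2(t^{M^2})$ has degree at most $M$ and logarithmic Mahler measure at most $1/M$. By Dobrowolski's theorem~\cite{Dob}, a nonzero algebraic integer of degree $d$ that is not a root of unity has logarithmic Mahler measure $\gg(\log2d)^{-3}$. So for large $M$,
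\begin{equation}\label{eq:cyc}
\begin{gathered}
\text{the monic gcd $\Psi\in\mathbb Z[t]$ of $Q_1(t)$ and $Q_2(t^{M^2})$ is a product}\\
\text{of cyclotomic polynomials of orders at most $2M^2$.}
\end{gathered}
\end{equation}

(a) Let $P$ be the minimal polynomial of $\alpha$ over $\FF_p$. Then $\tau(P)>n^{-8}$, by~\eqref{eq:rho} and Lemma~\ref{lem:reduce}. With $\beta=\eta^2/40$, we have $e^{-\eta^2s^2}\le1-\beta+\beta\cos2\pi s$ for $|s|\le1/2$. Let $k\in\{1,m^2\}$, and keep only $m+1$ terms of $W$, in a progression of difference $k$. By~\eqref{eq:orth},
\[
\tau(P)\le\PP\bigl(P^2\mid Q(t^k)\text{ in }\FF_p[t]\bigr),
\]
where $Q$ has $m+1$ independent coefficients, equal to $0,1,-1$ with probabilities $1-\beta,\beta/2,\beta/2$. Since $(1-\beta)^{m+1}<n^{-8}$, some nonzero $Q$ must occur. Removing powers of $t$, we obtain $Q_1,Q_2\in\mathcal Q_m$ with $Q_1(\alpha)=Q_2(\alpha^{m^2})=0$. In particular $\deg P\le m$.

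Let $Q_0\in\mathbb Z[t]$ be a monic irreducible factor of $Q_1$ vanishing at $\alpha$. Its resultant with $Q_2(t^{m^2})$ is divisible by $p$, and has modulus at most $((m+1)2^{m^3})^m<e^{m^4}$. If $\log p>m^4$, the resultant is zero, so $Q_0\mid\Psi$ and~\eqref{eq:cyc} applies.

(b) Let $M=3m^6$, so that $2^M>p^{2m^2}$. By the pigeonhole principle there are $Q_1,Q_2\in\mathcal Q_M$ such that $E^2$ divides both $Q_1(t)$ and $Q_2(t^{M^2})$ modulo $p$. Let $\tilde u=(\lift{u_i})_i$. At most $(M+1)^2\sqrt n$ indices in $I$ have $|\tilde u_i|\ge p/(M+1)$, so some subinterval of length at least $n^{1/3}$ contains none of them.

On this interval, apart from its last $M^3$ points, the terms of $Q_1\tilde u$ and $Q_2(t^{M^2})\tilde u$ are multiples of $p$ of modulus less than $p$. So they vanish. Now $\Psi$ is a combination of $Q_1(t)$ and $Q_2(t^{M^2})$ with multipliers in $\mathbb Q[t]$ of degree at most $M^3$. Hence $\Psi\tilde u$ has at least $n^{1/3}-2M^3>2m^2$ consecutive zeros. Reducing modulo $p$ gives $\Psi u=0$, and~\eqref{eq:cyc} applies.
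\end{proof}

\begin{lemma}\label{lem:small}
Let $p\ge n^{2/5}$. If $1\le e=\deg E\le m^2$, then $\tau(E)\le n^{-3e/4}$. For $\alpha\in\FF_p^\times$, the difference $\tau(t-\alpha)-p^{-2}$ is $O(1/n)$. It is $O(n^{-1.09})$ if $\alpha\ne\pm1$ has small order.
\end{lemma}

\begin{proof}
Take $K=\lfloor|I|/(2e)\rfloor$ disjoint blocks of length $2e$ in $I$. Restriction to a block is a bijection $X_p(E^2)\to\FF_p^{2e}$. The AM--GM inequality therefore gives
\[
\tau(E)\le\Bigl(\frac{1+\Theta}p\Bigr)^{2e},\qquad\Theta=2\sum_{a\ge1}e^{-\eta^2Ka^2/p^2}\ll\min\Bigl(\frac p{\sqrt K},\frac{p^2}K\Bigr).
\]
The first two assertions follow.

Let $\alpha$ have order $k$, with $3\le k\le m^{13}$. The relevant sequences are $u_i=(z+iy)\alpha^i$ with $y,z\in\FF_p$. Those with $W(u)>m$ contribute at most $e^{-\eta^2m}$, so we count those with $W(u)\le m$.

For such $u$ there is an interval of length $\gg n/m$ on which $|\lift{u_i}|<p/4$. Along the multiples of $k$ in this interval, the second differences of $\lift{u_i}$ are multiples of $p$, and hence zero. These integers thus form an arithmetic progression, which gives $|\lift{ky}|\ll pkm/n$. If $z$ and $z'$ both occur with the same $y$, then the $k$-periodic sequence $(z-z')\alpha^i$ has $W\le4m$. Hence
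\begin{equation}\label{eq:z}
|\lift{(z-z')\alpha^i}|\ll p\sqrt{km/n}\qquad\text{for all }i.
\end{equation}
If $p\ge n^{3/5}$, the proportion of pairs $(y,z)$ that occur is therefore
\[
\ll\bigl(1/p+km/n\bigr)\bigl(1/p+\sqrt{km/n}\bigr)\ll n^{-1.09}.
\]
If $p<n^{3/5}$, then $y=0$. Taking $z'=0$ in~\eqref{eq:z}, the integers $w_i=\lift{z\alpha^i}$ are $o(\sqrt p)$. So the congruence $w_{i-1}w_{i+1}\equiv w_i^2\pmod p$ is an equality. A periodic geometric progression of nonzero integers has ratio $\pm1$. Since $\alpha\ne\pm1$, only $u=0$ occurs.
\end{proof}

\begin{lemma}\label{lem:total}
If $\log p\le m^4$, then $\Delta(t\pm1)\ll1/n$, and the sum of $\Delta(D)$ over all other $D\in\cS$ with $\deg\tilde D\le m^2$ is $O(n^{-1.05})$.
\end{lemma}

\begin{proof}
At most $(2p)^e$ polynomials $D$ have $\deg\tilde D=e$, so the sum has $e^{O(m^6)}$ terms. Suppose first that $p<n^{2/5}$. If $x$ is nontrivial, then $x^b\ne0$ with probability at least $\eta$. On that event, Lemma~\ref{lem:gaps} gives $W(x^b)\ge p^{-2}\lfloor|I|/(2m^2)\rfloor\ge n^{1/6}$. So $\Delta(D)\le\exp(-\eta n^{1/6})$ by~\eqref{eq:Phi}, which suffices.

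Now let $p\ge n^{2/5}$. Write $D=D_1D_2$, where $D_1$ collects the roots of small order, and split $x=x'+x''$ with $x'\in X(D_1^2)$ and $x''\in X(D_2^2)$. If $x''$ is nontrivial, then $(x'')^b\ne0$ with probability at least $\eta$. On that event $W(x^b)>\sqrt n$, by Lemma~\ref{lem:kon}(b). If $x''$ is trivial, then $\Phi(x)=\Phi(x')$, and $x$ is trivial exactly when $x'$ is. By Lemma~\ref{lem:reduce},
\[
\Delta(D)\le\Delta(D_1)\,p^{-2\deg\tilde D_2}+e^{-\eta\sqrt n}.
\]
We have $\Delta(1)=0$, and at most $m^{26e}$ polynomials $D_1$ have $\deg\tilde D_1=e$. Lemmas~\ref{lem:reduce} and~\ref{lem:small} show that $\Delta(t\pm1)\ll1/n$, and that the other $\Delta(D_1)$ sum to
\[
\ll m^{26}n^{-1.09}+\sum_{e\ge2}(m^{26}n^{-3/4})^e\ll n^{-1.05}.
\]
Finally, $\sum_{D_2\ne1}p^{-2\deg\tilde D_2}\ll1/p\le n^{-2/5}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:uniform}}
Let $P\ne t$ be a prime of $\FF_p[t]$ of degree $d$, and fix $0\ne v\in V$. At a root of $P$, the $p^{2d}$ polynomials $vw$ with $w\in\FF_p[t]$ and $\deg w<2d$ give distinct pairs (value, derivative). So $\sigma_P\le dp^{-2d}$, and $\sum_{\deg P=d}\sigma_P\le p^{-d}$.

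Suppose that $\log p>m^4$. Then $\mathfrak S=1+O(1/p)$. By~\eqref{eq:rho} and Lemmas~\ref{lem:reduce}, \ref{lem:kon}(a) and~\ref{lem:small}, the sum of $\rho(\alpha)$ over heavy $\alpha\ne0$ is $O(1/n)$. Proposition~\ref{prop:light} completes this case.

Now let $\log p\le m^4$. Let $\mathcal P$ be the set of primes $P\ne t$ of $\FF_p[t]$ of degree at most $m$. Let $N_P$ be the event that some root of $P$ is a repeated root of $f$. By Proposition~\ref{prop:light} and Lemma~\ref{lem:kon}(a), outside an event of probability $O(n^{-2})$, the polynomial $f$ is squarefree exactly when $t^2\nmid f$ and no $N_P$ with $P\in\mathcal P$ occurs.

Let $E$ be a product of at most $m$ distinct primes of $\mathcal P$. Then
\[
\prod_{P\mid E}1_{N_P}=\pm\sum_{D\in\cS,\ \tilde D=E}\mob(D)\,1_{D^2\mid f}.
\]
Expand this by~\eqref{eq:orth}, and compare $f$ with $f_*+v$, where $v$ is uniform in $V[t]/E^2V[t]$. In this model the events $N_P$ are independent with probabilities $\sigma_P$, by the Chinese remainder theorem. A trivial $x$ gives a character that is constant on $f_*+V[t]$. A nontrivial $x$ gives a character with mean zero in the model. Hence
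\[
r(E):=\PP\Bigl(\bigcap_{P\mid E}N_P\Bigm|f_1\Bigr)-\prod_{P\mid E}\sigma_P\quad\text{satisfies}\quad|r(E)|\le\sum_{\tilde D=E}\Delta(D).
\]
Apply Brun's pure sieve (the Bonferroni inequalities), truncated at $m-1$ and at $m$ primes. Since $\sum_P\sigma_P\le1$, both main terms are $\mathfrak S+O(1/m!+2^{-m})$. By Lemma~\ref{lem:total}, the conditional probability that no $N_P$ with $P\in\mathcal P$ occurs is
\[
\mathfrak S-\sum_{P\in\{t-1,\,t+1\}}r(P)+O(n^{-1.05}),
\]
with $r(t\pm1)\ll1/n$. The event $t^2\nmid f$ depends only on $f_1$, and has probability $\pi_0=1-\mu(0)^2$. Therefore
\begin{multline}\label{eq:refined}
\PP(f\text{ is squarefree})=\pi_0\mathfrak S\\
-\sum_{P\in\{t-1,\,t+1\}}\bigl(\PP(t^2\nmid f,\ P^2\mid f)-\pi_0\sigma_P\bigr)+O(n^{-1.05}),
\end{multline}
and each summand is $O(1/n)$.\qed

\subsection{Proof of Theorem~\ref{thm:main}(b)}
The upper bound is Theorem~\ref{thm:uniform} with $\mathcal A=\FF_p$ and $\eta=1/2$. For the lower bound, take a prime $p\in[K\sqrt n,2K\sqrt n]$, where $K$ is a constant to be chosen. By~\eqref{eq:orth},
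\[
\PP(t^2\nmid f,\ (t+1)^2\mid f)=p^{-2}\sum_{y,z\in\FF_p}S\bigl(((z+iy)(-1)^i)_i\bigr).
\]
The terms with $y\ne0$ have $|S|\le2^{-(p-1)\lfloor(n-2)/p\rfloor}$. The terms with $y=0$ contribute $p^{-1}\PP(t^2\nmid f,\ f(-1)=0)$. Given $\varepsilon_0=1$, the integer $(-1)^n+\sum(-1)^i\varepsilon_i$ is a shifted binomial variable with mean $O(1)$. So the last probability is at least $c/\sqrt n$, with $c>0$ absolute. Since $\sigma_{t\pm1}=p^{-2}$, equation~\eqref{eq:refined} gives
\[
\Err_p(n)\le\frac3{2p^2}-\frac c{p\sqrt n}+O(n^{-1.05}).
\]
With $K=3/c$, this is at most $-c/(4Kn)+O(n^{-1.05})$.\qed

\subsection{Proof of Theorem~\ref{thm:unequal}}
Suppose first that $p<\sqrt n/m^3$. By~\eqref{eq:cos}, $|\hat\mu_i(a)|\le e^{-4\eta/p^2}$ for $a\ne0$. Lemma~\ref{lem:gaps} then gives $\Phi(x)\le e^{-cm^4}$ whenever $0\ne x\in X(D^2)$, $D\in\cS$ and $\deg D\le m^2$. For these $D$,
\[
\PP(D^2\text{ divides }f\mid f_1)=\|D\|^{-2}+O(e^{-cm^4}).
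\]
Let $\alpha\ne0$ be heavy, with minimal polynomial $P$ over $\FF_q$. Then $\deg P\le m$, since otherwise $\rho(\alpha)\le(1-\eta)^m$. So~\eqref{eq:rho} gives $\|P\|\le n^5$. Apply Brun's pure sieve as above to the primes $P\ne t$ with $\|P\|\le n^5$. There are $e^{O(m^{3/2})}$ products of at most $m$ of them, each of degree at most $m^2$. The product of $1-\|P\|^{-2}$ over these primes is $q/(q+1)+O(n^{-5})$. With Proposition~\ref{prop:light}, we obtain the probability $\ka+O(n^{-2})$.

Now let $p\ge\sqrt n/m^3$, so that $\ka=\PP(t^2\nmid f)+O(m^3/\sqrt n)$. By Proposition~\ref{prop:light}, it suffices to show that the sum of $\rho(\alpha)$ over heavy $\alpha\ne0$ is $O(m^5/\sqrt n)$.

Take $2K$ disjoint blocks $I_j\subset I$ of length $m$, where $K=\lfloor|I|/(2m)\rfloor$. Let $G_j=\sum_{i\in I_j}\xi_it^{i-\min I_j}$, where the $\xi_i$ are independent, and $\xi_i$ is a sum of $K$ independent differences of two samples from $\mu_i$. The Fourier transform of its law is $|\hat\mu_i|^{2K}$. By~\eqref{eq:cos} and Jensen's inequality, its atoms are at most
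\[
\frac1q\sum_{a\in\FF_q}|\hat\mu_i(a)|^{2K}\le\frac1p\sum_{a\in\FF_p}e^{-8\eta K\lift a^2/p^2}=:\delta\ll\frac{m^3}{\sqrt n}.
\]
Applying the AM--GM inequality over the blocks in~\eqref{eq:rho}, and then~\eqref{eq:orth}, gives
\[
\rho(\alpha)\le\frac1{2K}\sum_j\PP\bigl(G_j(\alpha)=G_j'(\alpha)=0\bigr).
\]
For heavy $\alpha$, the events $G_j=0$ account for at most $\delta^m\le\rho(\alpha)/2$ of the right side.

We finish with the argument of \cite[Theorem 5.1]{Baz}. We have $\PP(G_j'=0)\le\delta$. When $G_j'\ne0$, fewer than $m$ values of the constant term produce a repeated root. So $G_j$ has a repeated root with probability at most $m\delta$. A nonzero $G_j$ has fewer than $m$ roots, and therefore
\[
\sum_{\alpha\ne0\text{ heavy}}\rho(\alpha)\le2m^2\delta\ll\frac{m^5}{\sqrt n}.
\]
This completes the proof.\qed

\begin{thebibliography}{99}
\bibitem{BKK} L. Bary-Soroker, D. Koukoulopoulos and G. Kozma, \emph{Irreducibility of random polynomials: general measures}, Invent. Math. 233 (2023).
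\bibitem{Baz} N. Bazlov, \emph{Squarefree polynomials with missing digits}, arXiv:2608.17892 (2026).
\bibitem{BBK} G. Blachar, E. Breuillard and G. Kozma, \emph{Galois groups of random polynomials of large degree}, arXiv:2609.40123 (2026).
\bibitem{BV} E. Breuillard and P. P. Varj\'u, \emph{Irreducibility of random polynomials of large degree}, Acta Math. 223 (2019).
\bibitem{CTV} K. Costello, T. Tao and V. Vu, \emph{Random symmetric matrices are almost surely nonsingular}, Duke Math. J. 135 (2006).
\bibitem{Dob} E. Dobrowolski, \emph{On a question of Lehmer and the number of irreducible factors of a polynomial}, Acta Arith. 34 (1979).
\bibitem{ESZ} J. S. Ellenberg, J. Solymosi and J. Zahl, \emph{New bounds on curve tangencies and orthogonalities}, Discrete Anal. 2016:18.
\bibitem{EMS} P. Erd\H os, C. Mauduit and A. S\'ark\"ozy, \emph{On arithmetic properties of integers with missing digits I: distribution in residue classes}, J. Number Theory 70 (1998).
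\bibitem{FS} O. N. Feldheim and A. Sen, \emph{Double roots of random polynomials with integer coefficients}, arXiv:1603.03811.
\bibitem{FK} M. Filaseta and S. Konyagin, \emph{Squarefree values of polynomials all of whose coefficients are $0$ and $1$}, Acta Arith. 74 (1996).
\bibitem{HPX} J. He, H. T. Pham and M. W. Xu, \emph{Universality for low degree factors of random polynomials over finite fields}, arXiv:2201.06156.
\bibitem{Kon92} S. V. Konyagin, \emph{Estimates for Gaussian sums and Waring's problem modulo a prime}, Trudy Mat. Inst. Steklov. 198 (1992).
\bibitem{Kon01} S. V. Konyagin, \emph{Arithmetic properties of integers with missing digits: distribution in residue classes}, Period. Math. Hungar. 42 (2001).
\bibitem{PSZ} R. Peled, A. Sen and O. Zeitouni, \emph{Double roots of random Littlewood polynomials}, arXiv:1409.2034.
\bibitem{Poo} B. Poonen, \emph{Squarefree values of multivariable polynomials}, Duke Math. J. 118 (2003).
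\bibitem{Por} S. Porritt, \emph{Irreducible polynomials over a finite field with restricted coefficients}, Canad. Math. Bull. 62 (2019).
\end{thebibliography}
\end{document}
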